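\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\Bcol}{\textsc{$\calB$-Coloring}}
\newcommand{\mw}{\operatorname{mw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\out}{\operatorname{out}}

\title{Coloring with Forbidden Two-Colored Subgraphs\\ Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for the problem of finding a proper coloring in which every two color classes induce a member of a fixed class $\calB$ of bipartite graphs, where $\calB$ is hereditary and closed under disjoint union. If $\calB$ restricts nothing but the maximum degree, then the problem is in \XP{} parameterized by clique-width. In every other case it is \NP-hard on graphs of constant clique-width. When $\calB$ is defined by forbidding connected subgraphs other than stars, we find the exact threshold: the problem is polynomial-time solvable at module-width one and \NP-hard at module-width two. In particular, \textsc{Star Coloring} is \NP-complete at clique-width three and \textsc{Acyclic Coloring} at clique-width four.

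We complement this with an \XP-algorithm for all coloring problems in which each vertex counts the color classes that have given monadic second-order properties. It covers \textsc{$b$-Coloring} and \textsc{Fall Coloring}, and also \textsc{Dominator Coloring}, whose complexity had been left open on forests.
\end{abstract}

\section{Introduction}

This paper determines which colorings defined by a hereditary condition on their two-colored components can be found in polynomial time on graphs of bounded clique-width. Let $\calB$ be a class of bipartite graphs. A \emph{$\calB$-coloring} of a graph is a proper coloring in which the union of any two color classes induces a graph in $\calB$. Such colorings go back to Gr\"unbaum~\cite{Grunbaum}. Forests give \emph{acyclic colorings} and star forests give \emph{star colorings}, both of which are used in the computation of sparse Hessian matrices~\cite{ColemanCai,ColemanMore}. Disjoint unions of paths give \emph{linear colorings}~\cite{Yuster}, and graphs of maximum degree at most $d$ give \emph{$d$-frugal colorings}~\cite{HMR}. The general notion has been studied for forbidden subgraphs~\cite{AS,CKP} and for forbidden induced subgraphs~\cite{LMP}. The \Bcol{} problem asks, given a graph $G$ and an integer $k$, whether $G$ has a $\calB$-coloring with at most $k$ colors.

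For fixed $k$, the four named variants are expressible in monadic second-order logic, and hence tractable on bounded clique-width~\cite{CMR}. When $k$ is part of the input, coloring problems behave much less uniformly. \textsc{Graph Coloring} is in \XP{} parameterized by clique-width~\cite{Wanke}, and Rao~\cite{Rao07} extended this to partitions into sets with any fixed monadic second-order property. Jaffke, Lima, and Lokshtanov~\cite{JLL} gave \XP-algorithms for \textsc{$b$-Coloring} and \textsc{Fall Coloring}. On the other hand, \textsc{Grundy Coloring}~\cite{Belmonte} and \textsc{Chromatic Sum}~\cite{DPL} are \NP-complete on graphs of constant clique-width.

The algorithm of~\cite{JLL} explained why \textsc{$b$-Coloring} is tractable on cographs, $P_4$-tidy graphs, and $(q,q-4)$-graphs. \textsc{Acyclic Coloring} and \textsc{Star Coloring} are tractable on the very same classes~\cite{Campos,Lyons}, so one may expect the same explanation. To the best of our knowledge, it has been open whether it applies. The clique-width based algorithm for \textsc{Star Coloring} by Bhyravarapu and Reddy~\cite{BR} is exponential in the number of colors.

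We show that it does not apply, as part of a complete classification. Let $\calB$ be closed under induced subgraphs and disjoint unions. If $\calB$-colorings are just the proper colorings or the $d$-frugal colorings for some $d$, then \Bcol{} is in \XP{} by Rao's theorem. Our main result, Theorem~\ref{thm:dichotomy}, says that \emph{for every other such class, \Bcol{} is \NP-hard on graphs of constant clique-width}. The class $\calB$ need not have finitely many obstructions, or even be decidable.

\paragraph*{The exact threshold.}
We work with module-width, which is within a factor two of clique-width. Let $\calF$ be any nonempty family of connected bipartite graphs that contains no star. Theorem~\ref{thm:threshold} says that coloring without two-colored subgraphs from $\calF$ is polynomial-time solvable at module-width one and \NP-hard at module-width two, however large the members of $\calF$ are. For \textsc{Star Coloring}, the hard instances are chordal and distance-hereditary, so they have clique-width at most three, which is optimal. For \textsc{Acyclic Coloring} and \textsc{Linear Coloring}, they are co-bipartite graphs of clique-width at most four. Hardness of \textsc{Acyclic Coloring} on co-bipartite graphs, with no bound on the width, is due to Bok et al.~\cite{Bok}.

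\paragraph*{One color class at a time.}
The definition of a $b$-coloring also refers to pairs of colors, so it is natural to ask why it escapes this hardness. The reason is that once the set of $b$-vertices is fixed, each color class can be checked without knowing the others. Theorem~\ref{thm:meta} turns this into a general \XP-algorithm. It allows a solution to contain a bounded number of auxiliary vertex sets, and it allows each vertex to impose an arbitrary condition on how many color classes stand in given monadic second-order relations to it. This recovers membership in \XP{} for \textsc{$b$-Coloring}, \textsc{Fall Coloring}~\cite{JLL} and \textsc{$b^*$-Coloring}~\cite{BB}, though with worse exponents. It also applies to the local chromatic number, to dynamic, odd and conflict-free colorings, and to \textsc{Dominator Coloring}. Banik et al.~\cite{BKR} note that the complexity of the last problem is unknown even on forests.

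The algorithm counts color classes by type, as in~\cite{JLL,Rao07,Wanke}. The closest earlier result is the theorem of Gajarsk\'y et al.~\cite{GHKO} on shifted optimization, which controls how many of $k$ definable sets contain each vertex. What we add are auxiliary sets shared by all classes and joint conditions on several counts. Guessing a labeling and then testing each class against it is also the principle behind the class automata of Boja\'nczyk and Lasota~\cite{BL}.

\paragraph*{Sketch of the hardness proof.}
Take a minimal bipartite graph $H\notin\calB$ that is not a star, and replace its vertices by large cliques. If adjacent cliques together use all colors, then the two sides of $H$ get complementary palettes, and every pair of colors from different palettes induces $H$. Since $H$ is not a star, it has two disjoint edges. We thin out the connections that represent these two edges. A pair of colors is now acceptable if and only if it misses at least one of them. So a coloring has to place two bipartite graphs on the same palettes without a common edge. This encodes \textsc{$3$-Partition} even when both graphs have tiny width, because the correspondence between them is chosen by the coloring and is not part of the input graph. The difficulty is that removing two edges may disconnect $H$, and then the palettes are no longer forced. We cannot attach further gadgets to force them, since $\calB$ may forbid the two-colored graphs they would create. We restore control by counting arguments that depend on the shape of $H$.

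\section{Preliminaries}

\paragraph*{Graphs.}
Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and $P_n$ for the path on $n$ vertices. A \emph{star} is a graph $K_{1,t}$ with $t\ge0$. A connected bipartite graph that is not a star contains $P_4$ as a subgraph. Two disjoint vertex sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present.

\paragraph*{Complexity.}
A problem with parameter $w$ is in \XP{} if it can be solved in time $g(w)\cdot n^{g(w)}$ for a computable function $g$. All our reductions start from \textsc{$3$-Partition}. An instance consists of $m\ge2$ \emph{bins} of capacity $\lambda$ and $3m$ \emph{items} of integer sizes $s_1,\dots,s_{3m}$, where $\lambda/4<s_j<\lambda/2$ and $\sum_j s_j=m\lambda$. A \emph{packing} is a map $f\colon[3m]\to[m]$ with $\sum_{j\colon f(j)=i}s_j\le\lambda$ for all $i\in[m]$. In a packing, each bin receives exactly three items, of total size exactly $\lambda$. Deciding whether a packing exists is \NP-complete even when the numbers are written in unary~\cite{GJ}.

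\subsection{Clique-Width and Module-Width}

A \emph{decomposition} of a graph $G$ is a rooted binary tree $T$ whose leaves are the vertices of $G$. For a node $t$, let $V_t$ be the set of leaves below $t$. Two vertices of $V_t$ are \emph{equivalent at $t$} if they have the same neighbors outside $V_t$. The \emph{width} of $T$ is the largest number of equivalence classes at a node, and the \emph{module-width} $\mw(G)$ is the least width of a decomposition. We refer to~\cite{CE} for the definition of the clique-width $\cw(G)$.

\begin{theorem}[Rao~\cite{Rao06}]\label{thm:rao}
Every graph satisfies $\mw(G)\le\cw(G)\le2\mw(G)$, and the corresponding decompositions and expressions can be converted into each other in polynomial time.
\end{theorem}

An expression whose width is bounded by a function of $\cw(G)$ can be computed in \XP{} time~\cite{OS}, so our algorithms may assume that a decomposition is given. Our reductions produce a decomposition along with the graph.

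A decomposition has width one if and only if, at each internal node with children $r$ and $s$, the sets $V_r$ and $V_s$ are complete or anticomplete. The graphs of module-width one are therefore the \emph{cographs}, which are also the graphs of clique-width at most two. For them, a decomposition of width one can be found in linear time~\cite{CPS}.

\subsection{Colorings}

A \emph{$k$-coloring} of $G$ is an ordered partition $(C_1,\dots,C_k)$ of $V(G)$ into possibly empty \emph{color classes}. It is \emph{proper} if all classes are independent sets.

\begin{definition}
A class $\calB$ of bipartite graphs is \emph{admissible} if it contains $K_2$ and is closed under isomorphism, induced subgraphs, and disjoint unions. A proper coloring $(C_1,\dots,C_k)$ of $G$ is a \emph{$\calB$-coloring} if $G[C_i\cup C_j]\in\calB$ for all $i\ne j$.
\end{definition}

A graph belongs to an admissible class if and only if all its components do. For each fixed admissible class we study the following problem.

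\begin{quote}
\Bcol\\
\emph{Input:} Graph $G$, integer $k$.\\
\emph{Question:} Is some $k$-coloring of $G$ a $\calB$-coloring?
\end{quote}

For $d\in\{1,2,\dots\}\cup\{\infty\}$, let $\calD_d$ be the class of bipartite graphs of maximum degree at most $d$. The $\calD_\infty$-colorings are the proper colorings, and for finite $d$ the $\calD_d$-colorings are the $d$-frugal ones.

\section{Two Color Classes at a Time}\label{sec:two}

In this section we prove the dichotomy. We first describe the shape of the hard instances and bound their width. We then give four reductions, for four kinds of forbidden graphs, and finally show that one of them always applies. Throughout, $\calB$ is an admissible class and $(m,\lambda,s_1,\dots,s_{3m})$ is a unary instance of \textsc{$3$-Partition}. We put $\rho=m\lambda$. All graphs we build from this instance can be constructed in polynomial time.

\subsection{Strips and Expansions}

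\begin{definition}[Strip]
Two disjoint vertex sets $A$ and $B$ form a \emph{strip} if they have partitions into nonempty cliques $A_1,\dots,A_q$ and $B_1,\dots,B_q$ with the following property. Any two of these $2q$ cliques are complete or anticomplete, and which case occurs depends only on their letters and on whether their indices are equal. The sets $A_i\cup B_i$ are the \emph{blocks} of the strip.
\end{definition}

\begin{definition}[Expansion]
Let $H$ be a connected bipartite graph with vertex-disjoint edges $e_1,e_2$. A graph is an \emph{expansion} of $(H,e_1,e_2)$ if its vertices can be partitioned into nonempty sets $W_h$, $h\in V(H)$, such that:
\begin{enumerate}
\item if $h\neq h'$ and $hh'\notin\{e_1,e_2\}$, then $W_h$ and $W_{h'}$ are complete if $hh'\in E(H)$ and anticomplete otherwise;
\item if $hh'\in\{e_1,e_2\}$, then $W_h$ and $W_{h'}$ form a strip;
\item if $h$ is not an endpoint of $e_1$ or $e_2$, then $W_h$ is a clique.
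\end{enumerate}
\end{definition}

We call $(H,e_1,e_2)$ \emph{narrow} if $V(H)$ has a linear order with two properties. First, the endpoints of $e_1$ are consecutive, and so are those of $e_2$. Second, in every prefix, any two vertices from the same side of $H$ have the same neighbors outside the prefix.

\begin{lemma}\label{lem:width}
A graph consisting of a single strip has module-width at most two. An expansion of $(H,e_1,e_2)$ has module-width at most $|V(H)|$, and at most two if $(H,e_1,e_2)$ is narrow.
\end{lemma}
\begin{proof}
We build the decomposition bottom-up. Each clique $A_i$ or $B_i$ of a strip, and each set $W_h$ outside the strips, consists of vertices with the same closed neighborhood. Any binary tree on such a set has one equivalence class at each node. In a strip, we merge $A_i$ with $B_i$ and then merge the blocks one by one. In a union of blocks, all vertices from $A$ are equivalent and all vertices from $B$ are equivalent. This proves the first statement.

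For an expansion, order $V(H)$ so that the endpoints of each $e_i$ are consecutive, and merge the two strips and the remaining sets $W_h$ in this order. Each new node corresponds to a prefix that splits neither $e_1$ nor $e_2$. So each set $W_h$ below it lies within one equivalence class. If the order witnesses narrowness, then there is at most one class for each side of $H$.
\end{proof}

Two strips will be used twice. They depend on an integer $N\ge1$.
\begin{itemize}
\item The \emph{item strip} consists of cliques $A=A_1\cup\dots\cup A_{3m}$ and $B=B_1\cup\dots\cup B_{3m}$ with $|A_j|=s_j$ and $|B_j|=N$. The sets $A_j$ and $B_{j'}$ are complete if $j=j'$ and anticomplete otherwise.
\item The \emph{bin strip} consists of cliques $A'=A'_1\cup\dots\cup A'_m$ and $B'=B'_1\cup\dots\cup B'_m$ with $|A'_i|=\lambda$ and $|B'_i|=3N$. The sets $A'_i$ and $B'_{i'}$ are anticomplete if $i=i'$ and complete otherwise.
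\end{itemize}
A coloring \emph{follows} a packing $f$ if the vertices of $A\cup B$ have distinct colors and, for each $i\in[m]$, the set $A'_i$ has the colors of $\bigcup_{f(j)=i}A_j$ and the set $B'_i$ has the colors of $\bigcup_{f(j)=i}B_j$. By the choice of sizes, every packing is followed by some coloring of the two strips.

\subsection{Two Removable Edges}

\begin{definition}
Let $H$ be a connected bipartite graph. Two vertex-disjoint edges $e_1,e_2$ are \emph{removable} if we can name the sides of $H$ as $X$ and $Y$, and write $e_i=a_ib_i$ with $a_i\in X$, so that all vertices of $V(H)\setminus\{b_1,b_2\}$ lie in one component of $H-e_1-e_2$.
\end{definition}

The vertices $b_1$ and $b_2$ may become isolated, and then nothing forces the colors on their cliques. We make the palette of $X$ so small that this does not matter.

\begin{lemma}\label{lem:removable}
Let $H\notin\calB$ be a connected bipartite graph with removable edges $e_1,e_2$ such that $H-e_1$, $H-e_2$ and $H-e_1-e_2$ are in $\calB$. Then \Bcol{} is \NP-hard on expansions of $(H,e_1,e_2)$.
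\end{lemma}
\begin{proof}
Let $N=2\rho+1$ and $k=\rho+3mN$. Let $G$ be the expansion in which $W_h$ is a clique of size $\rho$ for $h\in X$ and of size $3mN$ for $h\in Y$, the pair $(W_{a_1},W_{b_1})=(A,B)$ is the item strip, and $(W_{a_2},W_{b_2})=(A',B')$ is the bin strip.

Suppose that $f$ is a packing. Color the strips following $f$. Color each other $W_h$ bijectively, with the colors of $A$ if $h\in X$ and with the colors of $B$ if $h\in Y$. This is a proper $k$-coloring. Two colors of $A$, or two colors of $B$, induce a matching. A color $c$ of $A$ and a color $c'$ of $B$ select one vertex from each $W_h$, and induce a copy of $H$ from which $e_1$ and $e_2$ may be missing. If $e_1$ is present, then $c$ appears on $A_j$ and $c'$ on $B_j$ for some $j$. They then appear on $A'_{f(j)}$ and $B'_{f(j)}$, so $e_2$ is missing. Hence we have a $\calB$-coloring.

Conversely, take a $\calB$-coloring with $k$ colors. For every edge $hh'$ of $H-e_1-e_2$, the set $W_h\cup W_{h'}$ is a clique of size $k$, so $W_h$ and $W_{h'}$ have complementary sets of colors. As the edges are removable, there is a set $R$ of $\rho$ colors such that $W_h$ has exactly the colors in $R$ for all $h\in X$, and exactly the colors outside $R$ for all $h\in Y\setminus\{b_1,b_2\}$.

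Fix an item $j$. The clique $B_j$ has $2\rho+1$ colors, and the clique $B'$ misses only $\rho$ of the $k$ colors. So some color $c'\notin R$ appears on both $B_j$ and $B'$. Define $f(j)$ so that $c'$ appears on $B'_{f(j)}$. Now let $c$ be any color on $A_j$. Select the vertex of color $c$ from $W_h$ for each $h\in X$, and the vertex of color $c'$ for each $h\in Y$. Unless the vertex selected from $A'$ lies in $A'_{f(j)}$, these vertices induce $H$, which is impossible. Thus all $s_j$ colors of $A_j$ appear on $A'_{f(j)}$. Different sets $A_j$ have disjoint sets of colors, and $|A'_i|=\lambda$, so $f$ is a packing.
\end{proof}

\subsection{Two Leaves on Opposite Sides}

If both sides of $H$ lose a vertex, then we cannot make each palette much smaller than the other. Instead, we enlarge the pendant cliques by exactly the number of unwanted colors available to them.

\begin{lemma}\label{lem:leaves}
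Let $H\notin\calB$ be a connected bipartite graph with vertex-disjoint edges $e_1=a\ell_1$ and $e_2=b\ell_2$, where $\ell_1$ and $\ell_2$ are leaves on opposite sides. If $H-\ell_1$, $H-\ell_2$ and $P_4$ are in $\calB$, then \Bcol{} is \NP-hard on expansions of $(H,e_1,e_2)$.
\end{lemma}
\begin{proof}
The graph $H_0=H-\ell_1-\ell_2$ is connected. Let its sides be $X\ni a$ and $Y\ni b$, and let $k=\rho+m$. Replace each $h\in X$ by a clique $W_h$ of size $\rho$ and each $h\in Y$ by a clique $W_h$ of size $m$, and make the cliques of adjacent vertices complete. Partition $W_a$ into sets $A_1,\dots,A_{3m}$ with $|A_j|=s_j$, and write $W_b=\{y_1,\dots,y_m\}$. Add the following \emph{pendant cliques}:
\begin{itemize}
\item for each item $j$, a clique $U_j$ of size $(\rho-s_j)+1$ that is complete to $A_j$;
\item for each bin $i$, a clique $U'_i$ of size $(m-1)+(\rho-\lambda)$ that is complete to $\{y_i\}$.
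\end{itemize}
This is an expansion, with $W_{\ell_1}=\bigcup_jU_j$ and $W_{\ell_2}=\bigcup_iU'_i$. Since $H_0$ is connected, in any proper $k$-coloring all $W_h$ with $h\in X$ have the same set $R$ of $\rho$ colors, and all $W_h$ with $h\in Y$ have the other colors. We denote the color of $y_i$ by $c_i$.

Take a $\calB$-coloring with $k$ colors. The clique $U_j$ can use at most $\rho-s_j$ colors from $R$, so it uses some color $c_{f(j)}$. The clique $U'_i$ can use at most $m-1$ colors outside $R$, so it misses at most $\lambda$ colors of $R$. Suppose that $f(j)=i$ and that a color $c$ of $A_j$ appears on $U'_i$. The colors $c$ and $c_i$ induce a copy of $H_0$ outside the pendant cliques. Together with the vertex of color $c_i$ in $U_j$ and the vertex of color $c$ in $U'_i$, it induces $H$, a contradiction. So $U'_i$ misses all colors of $\bigcup_{f(j)=i}A_j$, and $f$ is a packing.

Conversely, let $f$ be a packing, and color the cliques $W_h$, $h\in V(H_0)$, with two palettes as above. Give $U_j$ the color $c_{f(j)}$ and the colors of $W_a\setminus A_j$. Give $U'_i$ the colors $c_{i'}$ with $i'\ne i$ and the colors of $\bigcup_{f(j)\ne i}A_j$. This coloring is proper. A two-colored component inside a pendant clique has at most two vertices, so we consider the other components.

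A color $c$ of $A_j$ and a color $c_i$ induce a copy of $H_0$ with exactly one leaf attached. The leaf comes from $U_j$ if $f(j)=i$, and from $U'_i$ otherwise. This component is $H-\ell_2$ or $H-\ell_1$. Two colors from $R$ induce one edge in each $W_h$ with $h\in X$. Only the edge in $W_a$ can have further neighbors in these colors, namely at most one leaf at each end. The same holds for two colors outside $R$, with $Y$ and $W_b$ in place of $X$ and $W_a$. All these components are paths on at most four vertices, so we have a $\calB$-coloring.
\end{proof}

\subsection{The Path on Four Vertices}

The previous reduction needs $P_4\in\calB$. When $P_4$ itself is forbidden, as in star coloring, we use a single clique with pendant cliques and read a coloring as a tournament with weighted players. An unweighted version of this connection is used by Omoomi et al.~\cite{ORV} in their algorithm for star edge-coloring of trees.

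\begin{lemma}\label{lem:path}
If $P_3\in\calB$ and $P_4\notin\calB$, then \Bcol{} is \NP-hard on chordal distance-hereditary graphs of module-width at most two.
\end{lemma}
\begin{proof}
The \emph{players} are the $m$ bins and the $3m$ items. Each player $p$ has a weight $\omega_p$ and a target $t_p$:
\[
\begin{array}{lll}
\text{bin } i\colon & \text{weight } 1, & \text{target } (i-1)+(m+1)\lambda;\\[2pt]
\text{item } j\colon & \text{weight } (m+1)s_j, & \text{target } (m-1)+(m+1)\sum_{j'<j}s_{j'}.
\end{array}
\]
In a tournament on the players, the \emph{gain} $g_p$ of $p$ is the total weight of the players that $p$ beats. Every tournament satisfies $\sum_p\omega_pg_p=\sum_{\{p,q\}}\omega_p\omega_q$, where the second sum is over unordered pairs of distinct players. The items have total weight $\Omega=(m+1)m\lambda$, so
\begin{equation}\label{eq:tight}
\sum_p\omega_pt_p=\binom m2+\Omega+(m-1)\Omega+(m+1)^2\sum_{j'<j}s_js_{j'}=\sum_{\{p,q\}}\omega_p\omega_q .
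\end{equation}

Let $k=\sum_p\omega_p$. The graph $G$ consists of a clique $K$ of size $k$, partitioned into sets $S_p$ of size $\omega_p$, and for each player $p$ a new clique $U_p$ of size $t_p$ that is complete to $S_p$. It is a single strip, so its module-width is at most two. It arises from a complete graph by adding pendant vertices and then true twins, so it is chordal and distance-hereditary.

Take a $\calB$-coloring with $k$ colors. Every color appears once on $K$. Say that $p$ beats $q$ if some color of $S_q$ appears on $U_p$. No player beats itself. If $p$ and $q$ beat each other, then we find a two-colored induced $P_4$ with one vertex in each of $U_p,S_p,S_q,U_q$, which is impossible. We can therefore extend this relation to a tournament. Since $U_p$ has $t_p$ distinct colors, $g_p\ge t_p$ for all $p$. By~\eqref{eq:tight}, $g_p=t_p$ for all $p$.

Modulo $m+1$, the gain of a player is the number of bins that it beats, and this number lies between $0$ and $m$. So item $j$ beats exactly $m-1$ bins. Let $f(j)$ be the remaining one. Likewise, bin $i$ beats exactly $i-1$ bins, so the items it beats have total weight $(m+1)\lambda$. Hence $f$ is a packing.

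Conversely, let $f$ be a packing. Let each bin beat the bins of smaller index, and each item the items of smaller index. Let item $j$ lose to bin $f(j)$ and beat all other bins. Then $g_p=t_p$ for all $p$. Color $K$ bijectively, and give $U_p$ the colors of the sets $S_q$ such that $p$ beats $q$. Consider two colors, one on $S_p$ and one on $S_q$. They induce an edge in $K$, which has one leaf attached if $p\ne q$ and none if $p=q$. Every other component in these colors lies inside one clique $U_r$. So all two-colored components are paths on at most three vertices.
\end{proof}

\subsection{Cycles}

Removing two disjoint edges from a cycle leaves two components with at least one edge each. Their palettes are independent, so the two cliques of a strip might share colors. We show that all shared colors must lie in one block, and we force that block to be a dummy.

\begin{lemma}\label{lem:cycle}
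Let $h\ge2$. If $\calB$ contains $P_{2h}$ but not the cycle of length $2h$, then \Bcol{} is \NP-hard on graphs of module-width at most $2h$. If $h=2$, it is \NP-hard on co-bipartite graphs of module-width at most two.
\end{lemma}
\begin{proof}
We start with $h=2$. Take the item strip $(A,B)$ and the bin strip $(A',B')$ with $N=1$. Extend the bin strip by a block $A'_0\cup B'_0$ with $|A'_0|=|B'_0|=4$, using the same adjacency rules. From now on, $A'$ and $B'$ include this block. Turn $K=A'\cup B$ and $L=A\cup B'$ into cliques, and call the result $G_2$. Both cliques have size $k=\rho+3m+4$. The graph $G_2$ is co-bipartite, and it is an expansion of a $4$-cycle with two opposite edges. That triple is narrow, so $\mw(G_2)\le2$.

In a proper $k$-coloring, each color $c$ appears on one vertex $K(c)\in K$ and one vertex $L(c)\in L$. Say that two colors $c,c'$ \emph{clash} if both $K(c)L(c')$ and $K(c')L(c)$ are edges. Two colors induce a $4$-cycle if they clash, and otherwise they induce $P_4$ or two disjoint edges. So we have to show that there is a packing if and only if $G_2$ has a proper $k$-coloring without a clash. Note that each edge between $K$ and $L$ joins $B$ to $A$, or $A'$ to $B'$.

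Given a packing $f$, take a coloring that follows $f$, and use four further colors on both $A'_0$ and $B'_0$. This is a proper $k$-coloring. Suppose that two colors clash. The two edges of the clash cannot both join $B$ to $A$, since $A$ and $B$ share no color. They cannot both join $A'$ to $B'$, since these cliques share only the colors of the anticomplete sets $A'_0$ and $B'_0$. So one edge joins $B_j$ to $A_j$ for some $j$, and the other joins $A'$ to $B'$. The endpoints of the latter lie in $A'_{f(j)}$ and $B'_{f(j)}$, which are anticomplete. This is a contradiction.

Conversely, take a proper $k$-coloring without a clash. Since $|A'|+|B'|=k+4$, at least four colors appear on both $A'$ and $B'$. By properness, each such color has its two vertices in the same block $A'_i\cup B'_i$. Two such colors in different blocks would clash. So they all lie in one block. As $|B'_i|=3$ for $i\ge1$, this is block $0$, and the shared colors are exactly the four colors of $A'_0$, which are also those of $B'_0$. It follows that the colors of $A'\setminus A'_0$ appear in $L$ on $A$, and the colors of $B'\setminus B'_0$ appear in $K$ on $B$. Comparing sizes, $A$ has the same colors as $A'\setminus A'_0$, and $B$ has the same colors as $B'\setminus B'_0$.

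Let $c'$ be the color of the single vertex in $B_j$, and define $f(j)\in[m]$ by $L(c')\in B'_{f(j)}$. For each color $c$ of $A_j$, the edge $K(c')L(c)$ is present. Hence $K(c)\in A'$ is not adjacent to $L(c')$, which means that $K(c)\in A'_{f(j)}$. All colors of $A_j$ thus appear on $A'_{f(j)}$, and $f$ is a packing.

Now let $h\ge3$. We obtain $G_h$ from $G_2$ by replacing $K$ with $h-1$ layers $K^\ell=\{v^\ell\mid v\in K\}$, $\ell\in[h-1]$. The layer $K^1$ is a clique and the other layers are independent sets. We join $u^\ell$ to $v^{\ell+1}$ if and only if $u\ne v$, and we join $v^{h-1}$ to the neighbors that $v$ had in $L$. By induction on $\ell$, every proper $k$-coloring gives $v^\ell$ the color of $v^1$. So the proper $k$-colorings of $G_h$ correspond to those of $G_2$. Within the layers, any two colors induce a path on $2h-2$ vertices with both ends in $K^{h-1}$. In all of $G_h$ they induce a cycle of length $2h$ if they clash. Otherwise they induce $P_{2h}$, or the disjoint union of $P_{2h-2}$ and an edge. So the reduction remains correct.

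To bound the width, take the decomposition of $G_2$ of width two and replace each leaf $v\in K$ by a tree on its $h-1$ copies. Each node of these trees has at most $h-1$ vertices below it. At each old node, two vertices of $L$ that were equivalent remain so, and the same holds for the copies in one layer of two equivalent vertices of $K$. This gives at most $2h$ classes.
\end{proof}

\subsection{The Dichotomy}

It remains to show that the four reductions cover all cases.

\begin{lemma}\label{lem:cases}
Let $H$ be a connected bipartite graph that is neither a star nor a cycle. Then $H$ has two removable edges, or it is a tree with two vertex-disjoint pendant edges whose leaves lie on opposite sides.
\end{lemma}
\begin{proof}
If $H$ is a tree, then a longest path has at least four vertices, so its first and last edges are disjoint pendant edges. If their leaves lie on the same side, these edges are removable. Otherwise the second outcome holds.

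Suppose that $H$ has a cycle and a leaf $b_1$, with pendant edge $e_1=a_1b_1$. The cycle has at least four edges, so one of them, $e_2$, avoids $a_1$. Then $H-b_1-e_2$ is connected, and $e_1,e_2$ are removable.

Finally, suppose that $H$ has no leaf. As it is not a cycle, it has more edges than vertices. Let $e_1$ be an edge on a cycle. Then $H-e_1$ is connected and still has a cycle $D$. If every edge of $D$ met $e_1$, then $D$ would be a $4$-cycle with the endpoints of $e_1$ opposite on it. This is impossible, since these endpoints lie on different sides. So $D$ has an edge $e_2$ disjoint from $e_1$, and $H-e_1-e_2$ is connected.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\calB$ be an admissible class.
\begin{enumerate}
\item If $\calB=\calD_d$ for some $d\in\{1,2,\dots\}\cup\{\infty\}$, then \Bcol{} is in \XP{} parameterized by clique-width.
\item Otherwise, there is a constant $w$ such that \Bcol{} is \NP-hard on graphs of clique-width at most $w$.
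\end{enumerate}
\end{theorem}
\begin{proof}
A $\calD_d$-coloring is a partition into independent sets, each of which contains at most $d$ neighbors of any vertex. So the first part follows from~\cite{Rao07}, and also from Theorem~\ref{thm:meta} below.

For the second part, let $d$ be the supremum of the maximum degrees of the graphs in $\calB$. Then $\calB\subsetneq\calD_d$. Choose $H\in\calD_d\setminus\calB$ with $|V(H)|+|E(H)|$ minimum. Every proper subgraph of $H$ is in $\calB$, so $H$ is connected. In a bipartite graph every closed neighborhood induces a star, so $\calB$ contains all stars in $\calD_d$. Thus $H$ is not a star, and it contains $P_4$ as a subgraph. In particular $P_3\in\calB$, and $P_4\in\calB$ unless $H=P_4$.

If $H=P_4$, we apply Lemma~\ref{lem:path}. If $H$ is a cycle, we apply Lemma~\ref{lem:cycle}. In all other cases, Lemma~\ref{lem:cases} shows that Lemma~\ref{lem:removable} or Lemma~\ref{lem:leaves} applies, and Lemma~\ref{lem:width} bounds the width. The hard instances always have module-width at most $|V(H)|$. By Theorem~\ref{thm:rao} we can take $w=2|V(H)|$.
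\end{proof}

\begin{remark}
Unless $\textsf{P}=\NP$, the constant $w$ has to depend on $\calB$. For every $w$ there is a $t$ such that all subcubic graphs of clique-width at most $w$ have treewidth at most $t$~\cite{GW}. Let $\calB$ consist of the subcubic bipartite graphs of treewidth at most $t$. This class falls under the second part of the theorem. However, on graphs of clique-width at most $w$, its colorings are just the $3$-frugal colorings.
\end{remark}

\subsection{The Exact Threshold}

For classes defined by forbidden subgraphs other than stars, the dependence on $\calB$ disappears. We begin with the positive side, which holds for all admissible classes. For acyclic and star colorings it is due to Lyons~\cite{Lyons}.

\begin{proposition}\label{prop:cographs}
For every admissible class $\calB$, \Bcol{} can be solved in polynomial time on graphs of module-width one.
\end{proposition}
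\begin{proof}
Let $G$ have $n$ vertices. We may assume $k\le n$. Take a decomposition of width one, and call a node a \emph{join} if the vertex sets of its children are complete to each other. Every connected bipartite cograph with an edge is complete bipartite. If $G$ has an induced $K_{a,b}$ with $a,b\ge1$, then the lowest node above all its vertices is a join, and its two sides lie below different children. Hence a coloring is a $\calB$-coloring if and only if the following holds at every join. No color appears below both children, and $K_{a,b}\in\calB$ whenever some color appears $a\ge1$ times below one child and some color appears $b\ge1$ times below the other.

The set of pairs $(a,b)$ with $K_{a,b}\notin\calB$ is closed upwards, and by Dickson's lemma it has finitely many minimal elements. So there is a constant $q\ge1$ such that membership depends only on $\min(a,q)$ and $\min(b,q)$. For a $k$-coloring of $V_t$, let $n_a$ be the number of classes whose size, capped at $q$, equals $a$. At each node $t$ we store the vectors $(n_0,\dots,n_q)$ of all $\calB$-colorings of $G[V_t]$. This is trivial at the leaves.

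At an internal node, we try all nonnegative integer matrices $(n_{a,b})_{0\le a,b\le q}$ whose row sums are stored at the first child and whose column sums are stored at the second. After renaming the colors below one child, we obtain a coloring in which exactly $n_{a,b}$ colors have capped sizes $a$ and $b$ below the two children. The matrix determines both the new vector and whether the condition at a join holds. The total time is $n^{O(q^2)}$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\calF$ be a nonempty family of connected bipartite graphs, none of which is a star. Let $\calB$ be the class of bipartite graphs with no subgraph in $\calF$. Then \Bcol{} is polynomial-time solvable on graphs of module-width one and \NP-hard on graphs of module-width at most two.
\end{theorem}
\begin{proof}
The class $\calB$ is admissible, is closed under subgraphs, and contains all stars. By Proposition~\ref{prop:cographs}, only hardness remains to be shown.

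A word over $\{\mathsf x,\mathsf y\}$ defines a bipartite \emph{chain graph} on its positions, in which each $\mathsf x$ is adjacent to every later $\mathsf y$. The non-isolated vertices of a chain graph lie in one component. Complete bipartite graphs are chain graphs, so some chain graph is not in $\calB$. Among those, choose $H$ with the fewest edges and without isolated vertices. Its word begins with $\mathsf x$ and ends with $\mathsf y$, and $H$ is connected and not a star. A \emph{corner} is an edge given by two consecutive letters $\mathsf{xy}$. Swapping these letters deletes that edge and changes nothing else. So $H-e\in\calB$ for every corner $e$.

Suppose that there is only one corner. Then $H=K_{p,q}$ with $p,q\ge2$, and by symmetry $H-e\in\calB$ for every edge $e$. If $H$ is a $4$-cycle, we apply Lemma~\ref{lem:cycle} with $h=2$. Otherwise $H$ has removable edges $e_1,e_2$ by Lemma~\ref{lem:cases}. The triple $(H,e_1,e_2)$ is narrow, as vertices on the same side of $H$ have the same neighbors. We conclude with Lemmas~\ref{lem:removable} and~\ref{lem:width}.

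Now suppose that there are two corners $e_1,e_2$. They are vertex-disjoint. In any prefix of the word, each $\mathsf x$ is adjacent to every $\mathsf y$ outside the prefix, and each $\mathsf y$ has no neighbor outside it. So $(H,e_1,e_2)$ is narrow. The graph $H-e_1-e_2$ is a chain graph, and its isolated vertices are leaves of $H$ that lie on $e_1$ or $e_2$. The $\mathsf y$ of a corner is a leaf only if the corner begins the word, and the $\mathsf x$ of a corner is a leaf only if the corner ends it. Hence there is at most one isolated vertex on each side.

If there is at most one isolated vertex in total, then $e_1,e_2$ are removable, and Lemmas~\ref{lem:removable} and~\ref{lem:width} apply. Otherwise $e_1,e_2$ are pendant edges with leaves on opposite sides. If $H=P_4$, we apply Lemma~\ref{lem:path}. If not, then $P_4$ is a chain graph with fewer edges than $H$, so $P_4\in\calB$, and Lemmas~\ref{lem:leaves} and~\ref{lem:width} apply.
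\end{proof}

For the classical problems, membership in \NP{} is clear, and distance-hereditary graphs have clique-width at most three~\cite{GR}. Lemmas~\ref{lem:path} and~\ref{lem:cycle} therefore give the following.

\begin{corollary}\label{cor:classical}
\textsc{Star Coloring} is \NP-complete on chordal distance-hereditary graphs, and hence on graphs of clique-width at most three. \textsc{Acyclic Coloring} and \textsc{Linear Coloring} are \NP-complete on co-bipartite graphs of clique-width at most four.
\end{corollary}

\section{One Color Class at a Time}\label{sec:one}

In this section we show that much richer conditions are tractable, as long as no formula sees two color classes at once. We use CMSO, that is, monadic second-order logic with quantification over vertices and vertex sets and with counting modulo fixed integers.

Fix a tuple $\Phi=(\varphi_1,\dots,\varphi_d)$ of CMSO formulas $\varphi_j(x,Y,\bar Z)$. Here $x$ is a vertex variable, $Y$ is a set variable, and $\bar Z$ is a tuple of $p$ set variables. Given a graph $G$, a coloring $(C_1,\dots,C_k)$ that need not be proper, and vertex sets $\bar Z$, the \emph{census} of a vertex $v$ is the vector
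\[
\bigl(\,|\{i\in[k]\mid G\models\varphi_j(v,C_i,\bar Z)\}|\,\bigr)_{j\in[d]}.
\]

\begin{quote}
\textsc{$\Phi$-Coloring}\\
\emph{Input:} Graph $G$ on $n$ vertices, integer $k\le n$, and a set $M_v\subseteq\{0,\dots,k\}^d$ for each vertex $v$.\\
\emph{Question:} Are there a $k$-coloring and vertex sets $\bar Z$ such that the census of each vertex $v$ lies in $M_v$?
\end{quote}

\subsection{Types and Signatures}

We use the standard translation of CMSO into tree automata. The form below is obtained by taking the product of the automata for the individual formulas on a clique-width expression, and absorbing the unary operations into the transitions.

\begin{theorem}[\cite{CMR}, see also~\cite{CE}]\label{thm:automaton}
Let $\psi_1,\dots,\psi_d$ be CMSO formulas with $e$ free set variables, and let $G$ be given with a decomposition of width $w$. In time $g\cdot n^{O(1)}$, where $g$ is computable from $w$ and the formulas, one can construct a rooted binary tree $T$ with leaf set $V(G)$, a set $Q$ of at most $g$ states, a map $\iota_v\colon\{0,1\}^e\to Q$ for each leaf $v$, a map $\delta_t\colon Q^2\to Q$ for each internal node $t$, and a map $\out\colon Q\to\{0,1\}^d$ with the following property. Given $e$ vertex sets, apply $\iota_v$ to the membership vector of each vertex $v$ and evaluate the maps $\delta_t$ bottom-up. Then $\out$ sends the state at the root to the vector of truth values of $\psi_1,\dots,\psi_d$ on these sets.
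\end{theorem}

We apply this to $\Phi$, representing $x$ by a singleton set $X$. The census of $v$ depends on the whole graph, so the states alone do not allow us to test it at the leaf $v$. We therefore also record how the rest of the graph reacts to a change of state.

\begin{definition}[Type and signature]
A \emph{type} is a pair $(\alpha,\beta)$ of a state $\alpha\in Q$ and a map $\beta\colon Q\to\{0,1\}^d$. Let $\Theta$ be the set of types. A \emph{signature} is a map $\Theta\to\{0,\dots,k\}$ whose values sum to $k$.
\end{definition}

Fix sets $\bar Z$, and let $z_v\in\{0,1\}^p$ be the membership vector of $v$ in them. For a set $C\subseteq V(G)$, let $[v\in C]\in\{0,1\}$ indicate whether $v\in C$. Consider the following equations on types $(\alpha_t,\beta_t)$, $t\in V(T)$. They are imposed for each leaf $v$, for each internal node $t$ with children $r$ and $s$, and for the root, respectively:
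\begin{gather}
\alpha_v=\iota_v(0,[v\in C],z_v),\label{eq:leaf}\\
\alpha_t=\delta_t(\alpha_r,\alpha_s),\qquad
\beta_r=\beta_t(\delta_t(\cdot,\alpha_s)),\qquad
\beta_s=\beta_t(\delta_t(\alpha_r,\cdot)),\label{eq:node}\\
\beta_{\mathrm{root}}=\out.\label{eq:root}
\end{gather}

\begin{lemma}\label{lem:types}
For each $C$ and $\bar Z$, these equations have a unique solution. For each vertex $v$, the vector of truth values of the formulas $\varphi_j(v,C,\bar Z)$ is $\beta_v(\iota_v(1,[v\in C],z_v))$.
\end{lemma}
\begin{proof}
The equations determine the states $\alpha_t$ bottom-up, and then the maps $\beta_t$ top-down. The $\alpha_t$ are the states of the automaton on the input $(X,Y)=(\emptyset,C)$ and $\bar Z$. By induction from the root, $\beta_t(q)$ is the output obtained when the state at $t$ is replaced by $q$ and the states of its ancestors are recomputed. Changing $X$ from $\emptyset$ to $\{v\}$ affects the input only at the leaf $v$, where the state becomes $\iota_v(1,[v\in C],z_v)$.
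\end{proof}

\subsection{The Algorithm}

A \emph{partial solution} at a node $t$ consists of a $k$-coloring $(C_1,\dots,C_k)$ of $V_t$, a vector $z_v$ for each $v\in V_t$, and a type $(\alpha^i_u,\beta^i_u)$ for each color $i$ and each node $u$ in the subtree of $t$. We require that the types of each color $i$ satisfy~\eqref{eq:leaf} and~\eqref{eq:node} with $C=C_i$ throughout this subtree, and that
\begin{equation}\label{eq:census}
\sum_{i\in[k]}\beta^i_v\bigl(\iota_v(1,[v\in C_i],z_v)\bigr)\in M_v\qquad\text{for all }v\in V_t.
\end{equation}
Its signature counts, for each type, the colors that have this type at $t$. Let $\mathsf{tab}[t]$ be the set of signatures of partial solutions at $t$. By Lemma~\ref{lem:types}, the input is a yes-instance if and only if some signature in the table of the root is supported on types with $\beta=\out$.

For an internal node $t$ with children $r$ and $s$, call a triple of types \emph{compatible} if it satisfies~\eqref{eq:node} when assigned to $(t,r,s)$. Call a triple of signatures \emph{compatible} if there is a multiset of $k$ compatible triples of types whose first, second and third components are counted by these three signatures.

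\begin{lemma}\label{lem:merge}
A signature $\sigma_t$ is in $\mathsf{tab}[t]$ if and only if there are $\sigma_r\in\mathsf{tab}[r]$ and $\sigma_s\in\mathsf{tab}[s]$ such that $(\sigma_t,\sigma_r,\sigma_s)$ is compatible.
\end{lemma}
\begin{proof}
A partial solution at $t$ restricts to partial solutions at $r$ and $s$, and its colors provide the $k$ triples. Conversely, list the triples as $(\theta^i_t,\theta^i_r,\theta^i_s)$, $i\in[k]$. The conditions on a partial solution are invariant under permuting colors. So there are partial solutions at $r$ and at $s$ in which color $i$ has type $\theta^i_r$ and $\theta^i_s$, respectively, for all $i$. Take their union and give color $i$ the type $\theta^i_t$ at $t$. The only new requirement is~\eqref{eq:node} at $t$, which holds by compatibility.
\end{proof}

At a leaf $v$, we try each signature, each vector $z_v$, and each type in the support of the signature as the type of the color of $v$. These choices determine whether~\eqref{eq:leaf} and~\eqref{eq:census} hold. At an internal node, we apply Lemma~\ref{lem:merge} by trying the at most $(k+1)^{|\Theta|^3}$ multisets of triples. Since $|\Theta|$ is bounded in terms of $\Phi$ and $w$, we obtain the following.

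\begin{theorem}\label{thm:meta}
For every tuple $\Phi$ of CMSO formulas, \textsc{$\Phi$-Coloring} is in \XP{} parameterized by clique-width.
\end{theorem}

\subsection{Applications}

To require a property of every color class, we include it in $\Phi$ and demand that its count be $k$. In each example below, we require in this way that all classes are independent.
\begin{itemize}
\item In a \emph{$b$-coloring}, each class has a vertex with neighbors in all other classes. We require that each class $Y$ meets a set $Z$ and that each vertex of $Z\setminus Y$ has a neighbor in $Y$. Adding $Z=V(G)$ gives \emph{fall colorings}. Adding instead that $Z\subseteq N[u]$ for some vertex $u$ gives \emph{$b^*$-colorings}.
\item In a \emph{dominator coloring}, each vertex $x$ has at least one class $Y$ with $\emptyset\ne Y\subseteq N[x]$. With $N(x)$ in place of $N[x]$, we get \emph{total dominator colorings}.
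\item The \emph{local chromatic number} is at most $\ell$ if, in some coloring with $k=n$, at most $\ell$ classes meet $N[x]$ for each $x$. In an \emph{$\ell$-dynamic coloring}, at least $\min(\ell,\deg x)$ classes meet $N(x)$. In both cases $\ell$ may be part of the input, since it only enters the sets $M_v$.
\item In an \emph{odd coloring}, each non-isolated vertex $x$ has a class $Y$ with $|Y\cap N(x)|$ odd. In a \emph{proper conflict-free coloring}, it has a class with $|Y\cap N(x)|=1$.
\end{itemize}

\begin{corollary}
Each of the problems above can be solved in polynomial time on every graph class of bounded clique-width, with the number of colors as part of the input.
\end{corollary}

Unless $\textsf{P}=\NP$, Theorem~\ref{thm:meta} allows neither a second class variable nor a second vertex variable. By Corollary~\ref{cor:classical}, it suffices to express \textsc{Star Coloring} in each of these extensions. If a census may count pairs of classes, this is immediate. If each ordered pair $(x,x')$ of distinct vertices has a census, we count the classes that contain both $x$ and $x'$, and the classes that contain vertices $y,y'$ such that $xyx'y'$ is a path. A proper coloring is a star coloring if and only if one of these two counts is zero for every pair.

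\section{Conclusion}

We have shown that, among all hereditary conditions on two-colored components, only bounds on the degree keep proper coloring tractable on graphs of bounded clique-width, unless $\textsf{P}=\NP$. In contrast, conditions that inspect one color class at a time remain tractable even with shared auxiliary sets and counting at every vertex.

Theorem~\ref{thm:threshold} is exact for module-width, but it leaves one value of clique-width open. Is \textsc{Acyclic Coloring} \NP-hard on graphs of clique-width three?

Our reductions only control pairs of colors. They do not settle notions that constrain three or more classes at once, such as $p$-centered colorings for larger $p$ or nonrepetitive colorings. Is there a similar classification for conditions on any fixed number of classes?

Finally, the dichotomy needs closure under disjoint union. If $\calB$ is the class of bipartite graphs on at most $t$ vertices, then \Bcol{} only restricts the sizes of the color classes, and it is in \XP{} by Theorem~\ref{thm:meta}. We ask whether that theorem accounts for every hereditary class $\calB$ for which \Bcol{} is in \XP.

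\begin{thebibliography}{99}\small
\bibitem{AS} N.~R. Aravind and C.~R. Subramanian. Forbidden subgraph colorings and the oriented chromatic number. \emph{European J. Combin.} 34, 2013.
\bibitem{BB} J.~Balab\'an and O.~Bukor. From $b$-coloring to $b^*$-coloring: large girth and parameterized complexity. arXiv:2608.03819, 2026.
\bibitem{BKR} A.~Banik, P.~N. Kasthurirangan, and V.~Raman. Dominator coloring and CD coloring in almost cluster graphs. arXiv:2210.17321, 2022.
\bibitem{Belmonte} R.~Belmonte, E.~J. Kim, M.~Lampis, V.~Mitsou, and Y.~Otachi. Grundy distinguishes treewidth from pathwidth. In \emph{ESA}, 2020.
\bibitem{BR} S.~Bhyravarapu and I.~V. Reddy. On structural parameterizations of star coloring. arXiv:2211.12226, 2022.
\bibitem{BL} M.~Boja\'nczyk and S.~Lasota. An extension of data automata that captures XPath. \emph{Log. Methods Comput. Sci.} 8, 2012.
\bibitem{Bok} J.~Bok, N.~Jedli\v{c}kov\'a, B.~Martin, P.~Ochem, D.~Paulusma, and S.~Smith. Acyclic, star and injective colouring: a complexity picture for $H$-free graphs. arXiv:2008.09415, 2020.
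\bibitem{Campos} V.~Campos, C.~Linhares Sales, A.~K. Maia, N.~Martins, and R.~M. Sampaio. Fixed parameter algorithms for restricted coloring problems. arXiv:1107.0056, 2011.
\bibitem{CKP} I.~Choi, R.~Kim, and B.~Park. Characterization of forbidden subgraphs for bounded star chromatic number. arXiv:1812.01279, 2018.
\bibitem{ColemanCai} T.~F. Coleman and J.-Y. Cai. The cyclic coloring problem and estimation of sparse Hessian matrices. \emph{SIAM J. Algebraic Discrete Methods} 7, 1986.
\bibitem{ColemanMore} T.~F. Coleman and J.~J. Mor\'e. Estimation of sparse Hessian matrices and graph coloring problems. \emph{Math. Program.} 28, 1984.
\bibitem{CPS} D.~G. Corneil, Y.~Perl, and L.~K. Stewart. A linear recognition algorithm for cographs. \emph{SIAM J. Comput.} 14, 1985.
\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
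\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33, 2000.
\bibitem{DPL} C.~Dallard, D.~Paulusma, and E.~J. van Leeuwen. Determining the complexity of chromatic sum in classes defined by a set of forbidden graphs. arXiv:2607.00263, 2026.
\bibitem{GHKO} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, M.~Kouteck\'y, and S.~Onn. Parameterized shifted combinatorial optimization. arXiv:1702.06844, 2017.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GR} M.~C. Golumbic and U.~Rotics. On the clique-width of some perfect graph classes. \emph{Internat. J. Found. Comput. Sci.} 11, 2000.
\bibitem{Grunbaum} B.~Gr\"unbaum. Acyclic colorings of planar graphs. \emph{Israel J. Math.} 14, 1973.
\bibitem{GW} F.~Gurski and E.~Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. In \emph{WG}, 2000.
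\bibitem{HMR} H.~Hind, M.~Molloy, and B.~Reed. Colouring a graph frugally. \emph{Combinatorica} 17, 1997.
\bibitem{JLL} L.~Jaffke, P.~T. Lima, and D.~Lokshtanov. $b$-Coloring parameterized by clique-width. In \emph{STACS}, 2021. arXiv:2003.04254.
\bibitem{LMP} A.~London, R.~R. Martin, and A.~Pluh\'ar. Graph clustering via generalized colorings. arXiv:2103.08005, 2021.
\bibitem{Lyons} A.~Lyons. Acyclic and star colorings of cographs. \emph{Discrete Appl. Math.} 159, 2011.
\bibitem{ORV} B.~Omoomi, E.~Roshanbin, and M.~Vahid Dastjerdi. A polynomial time algorithm to find the star chromatic index of trees. \emph{Electron. J. Combin.} 28, 2021.
\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{Rao06} M.~Rao. \emph{D\'ecompositions de graphes et algorithmes efficaces}. PhD thesis, University of Metz, 2006.
\bibitem{Rao07} M.~Rao. MSOL partitioning problems on graphs of bounded treewidth and clique-width. \emph{Theoret. Comput. Sci.} 377, 2007.
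\bibitem{Wanke} E.~Wanke. $k$-NLC graphs and polynomial algorithms. \emph{Discrete Appl. Math.} 54, 1994.
\bibitem{Yuster} R.~Yuster. Linear coloring of graphs. \emph{Discrete Math.} 185, 1998.
\end{thebibliography}

\end{document}
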